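\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\title{The strong Erd\H{o}s--Hajnal constant for caterpillars and their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liebenau and Pilipczuk proved that if an $n$-vertex graph excludes a caterpillar $T$ and its complement as induced subgraphs, then it has two disjoint sets of at least $\delta n$ vertices that are fully adjacent or anti-adjacent, where $\delta>0$ depends only on $T$. Chudnovsky, Scott, Seymour, and Spirkl extended this to all forests.

We show that if the caterpillar has $k$ vertices and maximum degree at most $\Delta$, then one can take $\delta=2^{-O(\Delta^4k)}$. The legs of the caterpillar may have any length. Since no tree on $k$ vertices admits a constant better than $2^{-\Omega(k)}$, the optimal constant is $2^{-\Theta(k)}$ for all caterpillars of bounded degree. The published proofs give a doubly exponential bound at best for such caterpillars, and do not reach the optimal order even for paths.
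\end{abstract}

\section{Introduction}

Every $n$-vertex graph has a clique or an independent set of logarithmic size~\cite{es}, and in a random graph there is nothing larger~\cite{erdos}. Erd\H{o}s and Hajnal~\cite{eh} conjectured that excluding a fixed induced subgraph raises this to a power of $n$. One way to obtain such a bound is to find large pure pairs.

A \emph{pure pair} consists of two disjoint vertex sets that are \emph{fully adjacent} (all edges between them are present) or \emph{anti-adjacent} (none is). Its \emph{size} is the size of the smaller set. A hereditary class has the \emph{strong Erd\H{o}s--Hajnal property} if, for some $\delta>0$, each member on $n\ge2$ vertices has a pure pair of size at least $\delta n$. Call a graph \emph{$T$-free} if it has no induced copy of $T$. We write $\delta(T)$ for the best constant for the class of graphs $G$ such that both $G$ and its complement $\overline G$ are $T$-free.

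Bousquet, Lagoutte, and Thomass\'e~\cite{blt} proved that $\delta(T)>0$ for paths, and Choromanski, Falik, Liebenau, Patel, and Pilipczuk~\cite{hooks} proved it for hooks. Liebenau and Pilipczuk~\cite{lp} proved it for every \emph{caterpillar}, meaning a tree in which one path contains all vertices of degree at least three. Their result was also obtained by Seymour and Spirkl and appeared in the joint paper~\cite{lpss}. Chudnovsky, Scott, Seymour, and Spirkl~\cite{csss} then showed that $\delta(T)>0$ for all forests, which completes the qualitative picture. The Erd\H{o}s--Hajnal conjecture itself has recently been proved for paths~\cite{hzz,nguyen}, but this gives no linear pure pairs.

The size of $\delta(T)$ is much less well understood. Let $T$ have $k$ vertices. The known proofs first find a constant $y$ such that $T$-free graphs of maximum degree at most $yn$ have anti-adjacent pairs of size $yn$. They then pass to a sparse or dense induced subgraph using R\"odl's theorem~\cite{rodl}. In the form due to Fox and Sudakov~\cite{fs}, this step costs a factor $2^{-O(k\log^2(1/y))}$. For paths the result is $\delta(T)\ge2^{-O(k\log^2k)}$. For caterpillars, the value of $1/y$ in~\cite{lpss} is doubly exponential, and for forests the proof in~\cite{csss} applies Ramsey's theorem repeatedly. Even a value $y=2^{-\Theta(k)}$ would give only $\delta(T)\ge2^{-O(k^3)}$ by this route.

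In the other direction, random graphs show that $\delta(T)\le2^{-\Omega(k)}$. For the bipartite version of the problem with an excluded matching, Li~\cite{li} showed that exponential is the correct order. The natural guess is therefore the following.

\begin{conjecture}\label{conj}
There is a constant $C$ such that $\delta(T)\ge2^{-Ck}$ for every forest $T$ on $k$ vertices.
\end{conjecture}

We prove this bound for caterpillars of bounded degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $T$ is a caterpillar with $k\ge5$ vertices and maximum degree at most $\Delta$, then
\[
2^{-C\Delta^4k}\ \le\ \delta(T)\ \le\ k\,2^{2-k/2}.
\]
In particular, $\delta(T)=2^{-\Theta(k)}$ for every fixed $\Delta$.
\end{theorem}

The theorem also gives $\delta(T)=2^{-k^{1+o(1)}}$ whenever $\Delta=k^{o(1)}$. By the usual induction~\cite{apprs}, it yields a clique or an independent set of size $n^{\Omega(1/(\Delta^4k))}$. For fixed $\Delta$, this exponent is within a factor $O(\log k)$ of what random graphs allow. Conjecture~\ref{conj} remains open for unbounded degree and for other trees.

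The main work is to replace R\"odl's theorem. We show that, unless there is already a large pure pair, one can reach exponentially small density while losing only an exponential factor in size. The reason is that sparse pieces, once found, can share the task of hosting $T$, so that later sparsification steps become cheaper than earlier ones.

\medskip

Section~\ref{sec:prelims} fixes notation and collects three standard tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conc} discusses what remains of Conjecture~\ref{conj}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, logarithms are to base $2$, and constants hidden by $O(\cdot)$ are absolute. We write $|G|$ for the number of vertices of $G$. For a vertex set $X$, let $N(X)$ be the set of vertices with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We say that $X$ \emph{covers} the vertices of $N(X)$. An \emph{embedding} is an injective map that preserves adjacency and non-adjacency.

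The \emph{spine} of a caterpillar is a fixed maximal path containing all vertices of degree at least three. The components that remain after deleting the spine are the \emph{legs}. Each leg is a path attached to the spine by one of its ends. If the maximum degree is at most $\Delta$, then each spine vertex carries at most $\Delta-2$ legs.

The \emph{density} between nonempty sets $A$ and $B$, not necessarily disjoint, is the proportion of pairs in $A\times B$ that are adjacent. We use three further notions.
\begin{itemize}
\item A set $U$ is \emph{$y$-restricted} if $G[U]$ or $\overline G[U]$ has maximum degree at most $y|U|$.
\item An \emph{$(m,w,\eta)$-blockade} is a family of $m$ disjoint sets, each of size at least $w$, with density at most $\eta$ between any two.
\item A set $W$ is \emph{$(\gamma,\eta)$-mixed} if any two subsets of $W$ of size at least $\gamma|W|$, not necessarily disjoint, have density at least $\eta$ both in $G$ and in $\overline G$.
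\end{itemize}

\begin{lemma}\label{lem:clean}
Let $B_1,\dots,B_m$ be an $(m,w,\eta)$-blockade with $m\ge2$.
\begin{enumerate}
\item[(a)] There are sets $V_i\se B_i$ with $|V_i|\ge|B_i|/2$ such that, for $i\ne j$, each vertex of $V_i$ has at most $4m\eta|V_j|$ neighbours in $V_j$.
\item[(b)] If $1/m\le y$ and $\eta\le y$, then there is an $8y$-restricted set of size at least $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), delete from $B_i$ each vertex with more than $2m\eta|B_j|$ neighbours in some other $B_j$. This deletes at most half of $B_i$.

For (b), take a random subset of size $\lceil w\rceil$ of each $B_i$. For some outcome, the union $U$ has density at most $1/m+\eta\le2y$ with itself. At least half of the vertices of $U$ have at most $4y|U|$ neighbours in $U$, and these form the required set.
\end{proof}

The next lemma is a form of the doubling argument of Fox and Sudakov~\cite{fs}.

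\begin{lemma}\label{lem:fs}
Let $t\ge1$ be an integer, let $0<\gamma,\eta\le1/2$, and put $\rho=(\gamma/6)^{2t}$. Suppose that $\rho|V|\ge1$ and that no subset of $V$ of size at least $\rho|V|$ is $(\gamma,\eta)$-mixed. Then $G[V]$ or $\overline G[V]$ has a $(2^t,\rho|V|,2^{t+2}\eta)$-blockade.
\end{lemma}

\begin{proof}
Put $w=\rho|V|$ and $\eta'=2^{t+2}\eta$. For $0\le a,b\le t$, we show by induction on $a+b$ that every $W\se V$ with $|W|\ge(6/\gamma)^{a+b}w$ contains a $(2^a,w,\eta')$-blockade of $G$ or a $(2^b,w,\eta')$-blockade of $\overline G$. This is trivial if $ab=0$.

Otherwise $W$ is not mixed, so by symmetry there are $A_0,B_0\se W$ of size at least $\gamma|W|$ with density less than $\eta$ in $G$. Let $p=\lfloor\gamma|W|/2\rfloor\ge\gamma|W|/3$. Choose a random $p$-subset $A$ of $A_0$ and then a random $p$-subset $B$ of $B_0\sm A$. Each pair of $A_0\times B_0$ is selected with probability at most $2p^2/(|A_0||B_0|)$. So we may fix disjoint $A$ and $B$ with density at most $2\eta$.

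At least half of the vertices of $A$ have at most $4\eta|B|$ neighbours in $B$. By induction, we may assume that these vertices contain a $(2^{a-1},w,\eta')$-blockade of $G$. For each of its sets $A_i$, at most $2^{-t}|B|$ vertices of $B$ have more than $\eta'|A_i|$ neighbours in $A_i$. Deleting all such vertices leaves at least half of $B$. By induction again, we may assume that what is left contains a second $(2^{a-1},w,\eta')$-blockade of $G$. The two together form the required blockade.
\end{proof}

We also need the path argument of Gy\'arf\'as~\cite{gyarfas}, as used in~\cite{blt,lp,lpss}.

\begin{lemma}\label{lem:path}
Let $D\ge1$, and let $G$ have maximum degree at most $D$ and no anti-adjacent pair of size at least $D$.
\begin{enumerate}
\item[(a)] If $|X|\ge3D$, then $G[X]$ has a component with more than $|X|-D$ vertices.
\item[(b)] If $G[X]$ is connected and $|X|\ge(2t+3)D$, then every $v_0\in X$ is an end of an induced path of $G[X]$ with $t$ edges.
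\end{enumerate}
\end{lemma}

\begin{proof}
If all components of $G[X]$ had fewer than $D$ vertices, some union of them would have between $D$ and $2D$ vertices, giving an anti-adjacent pair of size at least $D$. So one component has at least $D$ vertices, and then fewer than $D$ vertices lie outside it. This proves (a).

For (b), put $C_{-1}=X$. Suppose that $v_0,\dots,v_i$ have been chosen, with $i<t$ and $C_{i-1}\cup\{v_i\}$ connected. Let $C_i$ be the largest component of $X\sm N[\{v_0,\dots,v_i\}]$. By (a), it has more than $2D$ vertices, so it lies in $C_{i-1}$ and is a component of $C_{i-1}\sm N[\{v_i\}]$. By connectivity, some neighbour of $v_i$ in $C_{i-1}$ has a neighbour in $C_i$. Take it as $v_{i+1}$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Let $T$ be a caterpillar with $k$ vertices and maximum degree at most $\Delta$, where $2\le\Delta\le k$. Lengthening the spine only enlarges the class of $T$-free graphs. For the lower bound on $\delta(T)$, we may therefore assume that $k$ exceeds a large absolute constant. We do so in all the lemmas of this section.

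The proof has four steps. The first reaches a density that is polynomially small in $k$.

\begin{lemma}\label{lem:A}
There is an absolute constant $C_1$ such that the following holds. If $G$ and $\overline G$ are $T$-free and $w=2^{-C_1\Delta^2k}|G|\ge1$, then $G$ has a pure pair or an $8k^{-7}$-restricted set of size at least $w$.
\end{lemma}

The second produces $k$ sets with a much smaller density between them.

\begin{lemma}\label{lem:B}
Let $0<\eta\le k^{-7}$. Every $T$-free graph with $n\ge k^7$ vertices and maximum degree at most $8k^{-7}n$ has a $(k,(\eta/2)^\Delta n,4k^2\eta)$-blockade.
\end{lemma}

The third turns this blockade into a restricted set.

\begin{lemma}\label{lem:C}
Let $0<y\le1$ and $\beta=(y/2)^\Delta$. If a $T$-free graph has a $(k,w,\beta/(64k^2))$-blockade, then it has an anti-adjacent pair or a $y$-restricted set of size at least $\beta w/(100k)$.
\end{lemma}

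The last is a quantitative version of the theorem on sparse graphs from~\cite{lp,lpss}.

\begin{lemma}\label{lem:D}
Let $\ell=2^{(\Delta+1)(k+1)}$ and $y=(4\ell)^{-\Delta-2}$. Every $T$-free graph with $n\ge2$ vertices and maximum degree at most $yn$ has an anti-adjacent pair of size at least $yn$.
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y$ from Lemma~\ref{lem:D}, and put
\[
\beta=(y/2)^\Delta,\qquad \eta=\frac{\beta}{256k^4},\qquad
\delta=y\cdot\frac{\beta}{100k}\cdot(\eta/2)^\Delta\cdot2^{-C_1\Delta^2k}.
\]
Then $\eta\le k^{-7}$ and $\log(1/y)=O(\Delta^2k)$. Hence $\log(1/\eta)=O(\Delta^3k)$ and $\log(1/\delta)=O(\Delta^4k)$.

Suppose that $G$ and $\overline G$ are $T$-free, $|G|=n\ge2$, and $G$ has no pure pair of size at least $\delta n$. Any two vertices form a pure pair, so $\delta n>1$. This ensures the lower bounds on the numbers of vertices required below.

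Lemma~\ref{lem:A} gives an $8k^{-7}$-restricted set $U_1$ with $|U_1|\ge2^{-C_1\Delta^2k}n$. After taking complements if necessary, Lemma~\ref{lem:B} applies to $G[U_1]$. It gives a $(k,w,\beta/(64k^2))$-blockade with $w=(\eta/2)^\Delta|U_1|$. Lemma~\ref{lem:C} then gives a $y$-restricted set $U_2$ with $|U_2|\ge\beta w/(100k)$. Applying Lemma~\ref{lem:D} to $G[U_2]$ or its complement, we obtain a pure pair of size at least $y|U_2|\ge\delta n$, a contradiction.

For the upper bound, let $k\ge5$ and take a uniformly random graph on $N=\lfloor2^{k/2-1}\rfloor$ vertices. The expected number of embeddings of $T$ or $\overline T$ is at most $2N^k2^{-k(k-1)/2}\le2^{1-k/2}$. The expected number of pure pairs with both sets of size $k$ is at most $2N^{2k}2^{-k^2}\le2^{1-2k}$. Some graph therefore has none of these, and $\delta(T)\le k/N\le k2^{2-k/2}$.
\end{proof}

\medskip\noindent
\textbf{Embedding forests in mixed sets.}
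A nonempty family $\Phi$ of embeddings of $H$ is \emph{$q$-flexible} if, for every $\varphi\in\Phi$ and $u\in V(H)$, at least $q$ members of $\Phi$ agree with $\varphi$ outside $u$.

Greedy embedding, as in~\cite{eh,grr}, would lose a factor $\eta$ for each non-edge at a vertex. The next lemma loses such factors only for edges. It starts from many independent sets, adds edges one at a time, and replaces a vertex by a spare one whenever it has too little room. Comparing the number of copies of a graph with that of its vertex-deleted subgraphs is in the spirit of~\cite{bnss}.

\begin{lemma}\label{lem:count}
Let $s,R\ge1$ be integers, let $0<\eta\le1/2$, and let $0<\gamma\le(\eta/2)^{\Delta+1}/(8sR^2)$. Suppose that a set $W$ satisfies the following.
\begin{itemize}
\item A uniformly random element of $W^{2s}$ consists of distinct, pairwise non-adjacent vertices with probability at least $R^{-2s}$.
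\item Any two subsets of $W$ of size at least $\gamma|W|$ have density at least $\eta$.
\end{itemize}
Then every forest $H$ with at most $s$ vertices and maximum degree at most $\Delta$ has a $\gamma|W|$-flexible family of embeddings in $G[W]$.
\end{lemma}

\begin{proof}
Restricting a flexible family to an induced subgraph gives a flexible family. So we may add isolated vertices and assume that $|H|=s$. For a graph $F$, let $z(F)$ be the probability that a uniformly random map $V(F)\to W$ is an embedding, and let $e(F)$ be its number of edges.

A \emph{candidate} consists of a spanning subgraph of $H$ and $r$ spare isolated vertices, where $0\le r\le s$. Put $\lambda=4R^2/\eta$, and choose a candidate $F$ that maximizes
\[
z(F)\,(2/\eta)^{e(F)}\,\lambda^r .
\]
For the edgeless candidate with $r=s$, this quantity is at least $(4/\eta)^s$. For a candidate with $r=0$, it is at most $(2/\eta)^s$. Hence $F$ has a spare vertex and $z(F)>0$.

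Let $u\in V(H)$. Letting a spare vertex take the role of $u$, we see that $F-u$ is isomorphic to a candidate with $r-1$ spare vertices and at least $e(F)-\Delta$ edges. By maximality,
\begin{equation}\label{eq:delete}
z(F-u)\le\lambda(2/\eta)^\Delta z(F)\le\frac{z(F)}{4s\gamma}.
\end{equation}

Start with the family of all embeddings of $F$. While there are $u\in V(H)$ and an embedding of $F-u$ with at least one but fewer than $\gamma|W|$ extensions in the family, delete these extensions. The deleted maps have total probability at most $\sum_u\gamma z(F-u)$, which is at most $z(F)/4$ by~\eqref{eq:delete}. Let $\Phi$ be the remaining family. It has probability at least $3z(F)/4$, and each of its members can be varied within $\Phi$ at any vertex of $H$ in at least $\gamma|W|$ ways.

It remains to show that $F$ contains every edge of $H$. Suppose that $uv$ is missing. For an embedding $\psi$ of $F-u-v$, let $A_\psi$ be the set of images of $u$ that extend $\psi$ to an embedding of $F-v$. Define $B_\psi$ similarly, with $u$ and $v$ exchanged. Then $\psi$ has at most $|A_\psi||B_\psi|$ extensions in $\Phi$. If it has one, then both sets have size at least $\gamma|W|$, so $\psi$ has at least $\eta|A_\psi||B_\psi|$ extensions to an embedding of $F+uv$. Summing over $\psi$ gives
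\[
z(F+uv)\ge\tfrac34\eta\,z(F)>\tfrac12\eta\,z(F),
\]
contrary to the choice of $F$.
\end{proof}

For an integer $2\le s\le k$ and $0<\eta\le1/2$, define
\begin{equation}\label{eq:gamma}
R=\binom{2s+2k}{2s},\qquad \gamma=\gamma(s,\eta)=\frac{(\eta/2)^{\Delta+1}}{8kR^2}.
\end{equation}
Note that $R\le2^{4k}$ and $R\le(6k/s)^{2s}$.

\begin{lemma}\label{lem:host}
Suppose that $\overline G$ is $T$-free and that $W$ is $(\gamma(s,\eta),\eta)$-mixed, with $|W|\ge2^{8k}$. Then every forest with at most $s$ vertices and maximum degree at most $\Delta$ has a $\gamma(s,\eta)|W|$-flexible family of embeddings in $G[W]$.
\end{lemma}

\begin{proof}
Let $p_1$ be the probability that a random element of $W^{2s}$ is an independent set of distinct vertices. Let $p_2$ be the probability that a random element of $W^{2k}$ is a clique of distinct vertices. As $|W|\ge R^2$, a random element of $W^R$ has distinct entries with probability at least $1/2$. In that case it contains an independent set of size $2s$ or a clique of size $2k$, by~\cite{es}. Therefore
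\[
\frac12\le\binom R{2s}p_1+\binom R{2k}p_2\le\frac14\bigl(R^{2s}p_1+R^{2k}p_2\bigr).
\]
If $p_2\ge R^{-2k}$, then Lemma~\ref{lem:count}, applied with $k$ in place of $s$, embeds $T$ in $\overline G$. Hence $p_1\ge R^{-2s}$, and Lemma~\ref{lem:count} applies to $G$.
\end{proof}

\medskip\noindent
\textbf{Reaching polynomially small density.}
We cut $T$ into small pieces along a matching $M$. Along the spine, put the second, fourth, sixth, \dots\ edges into $M$. Along each leg, starting from the end next to the spine, put the first, third, fifth, \dots\ edges of the leg into $M$. No edge joining a leg to the spine belongs to $M$. Then $M$ is a matching, and each component of $T-M$ has at most $2\Delta$ vertices. Distributing these components greedily proves the following statement.
\begin{quote}
$(*)$ For every $m$, the set $V(T)$ can be partitioned into $m$ possibly empty parts of size at most $k/m+2\Delta$, so that the edges between different parts form a matching.
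\end{quote}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Assume that $G$ has no pure pair of size at least $w$. Let $K$ be a large absolute integer constant; we take $k$ large in terms of $K$. Put $t_0=K\Delta$ and $t_{j+1}=t_j^2$, and let $J$ be the first index with $t_J\ge7\log k$.

Let $\eta_0=2^{-k-t_0-2}$ and $w_0=(\gamma(k,\eta_0)/6)^{2t_0}|G|$, and put $w_{j+1}=2^{-k/t_j^3}w_j$. Since $\log(1/\gamma(k,\eta_0))=O(K\Delta k)$, we have
\[
w_j\ge2^{-k}w_0\ge2^{-O(K^2\Delta^2k)}|G|\qquad\text{for all }j.
\]
Choose $C_1$ so that $w_j\ge2^{8k}w$ for all $j$.

We show that, for each $0\le j\le J$, either $G$ or $\overline G$ has a $(2^{t_j},w_j,2^{-k/t_j^3})$-blockade. Since $G$ is $T$-free, Lemma~\ref{lem:host} with $s=k$ shows that no set of size at least $w_0$ is $(\gamma(k,\eta_0),\eta_0)$-mixed. Lemma~\ref{lem:fs} now gives the case $j=0$, even with density $2^{-k}$.

Suppose that the statement holds for some $j<J$, say in $G$. Write $t=t_j$ and $m=2^t$, so that $K\Delta\le t<7\log k$. Put
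\[
s=\lceil k/m\rceil+2\Delta\le k,\qquad \eta=2^{-k/t^6-t^2-2},\qquad
\gamma=\gamma(s,\eta),\qquad \rho=(\gamma/6)^{2t^2}.
\]
Since $\log(6k/s)\le t+3$, it follows from~\eqref{eq:gamma} that
\[
\log\frac1{\rho\gamma}
=O\Bigl(\frac{kt^3}{2^t}+\frac{\Delta k}{t^4}+\Delta t^4+t^2\log k\Bigr)
=O\Bigl(\frac{k}{Kt^3}+\log^5k\Bigr).
\]
Also $m\le k^7$ and $k/t^3\ge k/(7\log k)^3$. Thus, for $K$ and $k$ large,
\begin{equation}\label{eq:room}
\rho\gamma\ge2^{-k/(2t^3)}\ge8km\cdot2^{-k/t^3}.
\end{equation}

Apply Lemma~\ref{lem:clean}(a) to the given blockade, obtaining sets $V_1,\dots,V_m$ of size at least $w_j/2$. By~\eqref{eq:room}, we have $\rho\gamma|V_i|/2\ge w_{j+1}$, and each vertex in one of the other sets has at most $\rho\gamma|V_i|/(2k)$ neighbours in $V_i$.

If some $V_i$ has no $(\gamma,\eta)$-mixed subset of size at least $\rho|V_i|$, then Lemma~\ref{lem:fs}, with $t^2$ in place of $t$, gives the blockade required for $j+1$. So suppose that every $V_i$ has such a subset $W_i$. Partition $V(T)$ as in $(*)$. By Lemma~\ref{lem:host}, the forest induced on the $i$th part has a $\rho\gamma|V_i|$-flexible family $\Phi_i$ of embeddings in $G[W_i]$. Choose some $\varphi_i\in\Phi_i$ for each $i$.

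For a vertex $u$ in the $i$th part, call $x\in W_i$ \emph{available} if changing $\varphi_i(u)$ to $x$ gives a member of $\Phi_i$, and $x$ has no neighbour among the current images of the other parts. Whatever the current embeddings are, at least $\rho\gamma|V_i|/2\ge w$ vertices are available for $u$.

First move each vertex of $T$ in turn to an available position. Afterwards there are no edges between the images of different parts. Next consider in turn each edge $uv$ of $T$ that joins different parts. The sets of vertices available for $u$ and for $v$ are disjoint and have size at least $w$, so there is an edge between them. Move $u$ and $v$ to its ends. This creates exactly one edge between different parts. It destroys none, because the edges $uv$ form a matching. We finish with an induced copy of $T$, a contradiction. This completes the induction.

The blockade for $j=J$ has at least $k^7$ sets, and its density is at most $k^{-7}$. Indeed, either $J=0$ and the density is at most $2^{-k}$, or $t_J\le49\log^2k$. Lemma~\ref{lem:clean}(b) now gives the restricted set.
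\end{proof}

\medskip\noindent
\textbf{Reaching exponentially small density.}
Further use of Lemma~\ref{lem:fs} would cost an extra factor $\log k$ in the exponent. In the next proof we find all $k$ sets of the blockade at once.

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Let $G$ be the graph, let $D=8k^{-7}n$, and suppose that there is no such blockade. Obtain $T^+$ from $T$ by adding $k$ vertices at the start of the spine. We build $T^+$ through rooted trees $F_0,\dots,F_N$, where $N<2k$. The tree $F_0$ is the first spine vertex, and each step either attaches a whole leg to the root, or adds the next spine vertex and makes it the root. Whenever a leg is about to be attached, the current tree has a path on $k$ vertices starting at its root.

Let $d_i\le\Delta-2$ be the number of legs at the root of $F_i$, and put $a_i=(\eta/2)^{d_i}\eta n$. Then $a_i/2\ge(\eta/2)^\Delta n$. A \emph{sprout} of $F_i$ is a pair $(Y,A)$ of disjoint sets with $|A|\ge a_i$ such that, for each $x\in A$, the graph $G[Y\cup\{x\}]$ is a copy of $F_i$ with root $x$. We may always take $|A|=\lceil a_i\rceil\le D$.

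We claim that every set of size at least $(i+1)n/(2k)$ contains a sprout of $F_i$. For $i=N$ this gives a copy of $T$, and hence the desired contradiction. The case $i=0$ is trivial, with $Y=\emptyset$.

Assume the claim for $i$, and let $|Q_1|\ge(i+2)n/(2k)$. For $j=1,\dots,k$, choose a sprout $(Y_j,A_j)$ of $F_i$ in $Q_j$, and put
\[
Q_{j+1}=Q_j\sm\bigl(N[Y_j]\cup A_j\cup Z_j\bigr),
\]
where $Z_j$ is a set of size at most $n/(4k^2)$ specified below. Since $|N[Y_j]\cup A_j|\le5kD\le n/(4k^2)$, all the sets $Q_j$ are large enough for the induction hypothesis.

Suppose first that $F_{i+1}$ adds a spine vertex. If some $x\in A_j$ has at least $\eta n$ neighbours in $Q_j\sm N[Y_j]$, then $Y_j\cup\{x\}$ and these neighbours form a sprout of $F_{i+1}$. Otherwise, let $Z_j$ consist of the vertices of $Q_j\sm N[Y_j]$ with more than $4k^2\eta|A_j|$ neighbours in $A_j$. Double counting gives $|Z_j|\le n/(4k^2)$. If no sprout of $F_{i+1}$ is found for any $j$, then $A_1,\dots,A_k$ is a blockade of the excluded kind.

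Suppose now that $F_{i+1}$ adds a leg. Let $Z_j$ consist of all vertices with more than $|A_j|/(4k^2)$ neighbours in $A_j$. Then $|Z_j|\le4k^2D\le n/(4k^2)$. The sets $Y_j$ are pairwise anti-adjacent, and $A_j$ is anti-adjacent to $Y_l$ for $l<j$. The sets $Y_l$ with $l>j$ have at most $2k^2$ vertices in total and avoid $Z_j$, so they cover at most half of $A_j$. Let $A_j'$ be the part of $A_j$ that they do not cover.

Since $A_1',\dots,A_k'$ is not a blockade of the excluded kind, there are $j\ne l$ and $u\in A_j'$ such that $u$ has at least $\eta|A_l'|\ge a_{i+1}$ neighbours in $A_l'$. The tree $G[Y_j\cup\{u\}]$ contains a path $P$ that starts at $u$ and has as many vertices as the new leg. Then $(Y_l\cup V(P),\,A_l'\cap N(\{u\}))$ is a sprout of $F_{i+1}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Put $w'=\beta w/(100k)$, and suppose that there is neither an anti-adjacent pair nor a $y$-restricted set of size at least $w'$. Lemma~\ref{lem:clean}(a) gives sets $V_1,\dots,V_k$, which we call \emph{cells}. They satisfy $w'\le\beta|V_i|/(50k)$, and each vertex of another cell has at most $\beta|V_i|/(16k)$ neighbours in $V_i$. We make two observations.

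First, if $|U|\ge2w'$, then at least half of the vertices of $U$ have at least $y|U|/2$ neighbours in $U$. Otherwise the remaining vertices would form a $y$-restricted set of size at least $w'$. The same holds in $\overline G$.

Second, let $A_0,\dots,A_t$ be subsets of distinct cells. Suppose that $|A_0|\ge w'$ and that each of the others contains at least a quarter of its cell. Then there is an induced path $x_0\cdots x_t$ with $x_0\in A_0$ and with one vertex in each of $A_1,\dots,A_t$, in some order.

To see this, call $A_0$ the \emph{head} and the other sets \emph{unused}, and perform $t$ rounds. In each round the head covers all but fewer than $w'$ vertices of every unused set. Choose a minimal subset $X$ of the head that, for some unused set $A_i$, covers a subset of $A_i$ making up at least a fraction $1/(16k)$ of its cell. Make $A_i\cap N(X)$ the new head, and delete $N(X)$ from the other unused sets. By minimality, each of these loses at most a fraction $1/(8k)$ of its cell. Thus unused sets always retain an eighth of their cells, and heads always have size at least $w'$. At the end, choose $x_t$ in the last head and follow the sets $X$ backwards. The resulting path is induced.

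We now embed $T$. By the two observations, there is a copy of the spine with its vertices in distinct cells, such that each spine vertex $v\in V_i$ has at least $y|V_i|/2$ neighbours in $V_i$. Let $U_v$ be the set of these neighbours. We attach the legs one at a time, maintaining two conditions on each such $v$.
\begin{itemize}
\item After $d$ legs have been attached at $v$, we have $|U_v|\ge(y/2)^{d+1}|V_i|$.
\item Every vertex of $U_v$ is adjacent to $v$, and is distinct from and non-adjacent to all other chosen vertices of $V_i$.
\end{itemize}

Suppose that a leg with $t+1$ vertices is to be attached at $v\in V_i$. Then $|U_v|\ge\beta|V_i|\ge2w'$. Let $A_0$ consist of the vertices of $U_v$ that have at least $y|U_v|/2$ non-neighbours in $U_v$, and no neighbour among the chosen vertices outside $V_i$. By the first observation,
\[
|A_0|\ge(\beta/2-\beta/16)|V_i|\ge w'.
\]
Take $t$ cells containing no chosen vertex; these exist because $T$ has only $k$ vertices. Delete from them the neighbours of all chosen vertices, obtaining $A_1,\dots,A_t$. The second observation gives the leg $x_0\cdots x_t$. Finally, replace $U_v$ by $U_v\sm N[\{x_0\}]$. Both conditions are preserved, and so we obtain an induced copy of $T$, a contradiction.
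\end{proof}

\medskip\noindent
\textbf{The sparse case.}
The forest of covering sets and the potential function below come from~\cite{lpss}, and growing legs out of connected ``buds'' comes from~\cite{lp}. The change needed here is to cover only a small fraction of a set in each step, so that the total loss is exponential rather than doubly exponential.

\begin{proof}[Proof of Lemma~\ref{lem:D}]
Put $\alpha=1/(4\ell)$ and $D=yn=\alpha^{\Delta+2}n$. Suppose that the graph $G$ has no anti-adjacent pair of size at least $D$. Then $D\ge1$, since otherwise $G$ has no edges and any two vertices form such a pair.

Start with disjoint sets $B_1,\dots,B_\ell$ of size at least $n/(2\ell)$, and with the rooted forest on $\{1,\dots,\ell\}$ in which every node is a root. In each of $\ell-1$ steps we make one root a child of another and shrink the sets of the current roots. No node will get more than $\Delta$ children, and we maintain the following.
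\begin{enumerate}
\item If $a$ is a child of $b$, then $G[B_a]$ is connected, $B_a$ covers $B_b$, and $|N(B_a)|\ge D/\alpha$.
\item Distinct sets $B_a$ and $B_b$ are anti-adjacent, unless $a$ and $b$ are both roots or one is a child of the other.
\item After $i$ steps, a root $b$ with $j$ children has $|B_b|\ge\alpha^j(1-2\alpha)^in/(2\ell)$.
\end{enumerate}
As $(1-2\alpha)^\ell\ge1/2$, the last bound is at least $\alpha^{\Delta+1}n=D/\alpha$.

Call a node \emph{full} if it has $\Delta$ children. Let $h(b)$ be the maximum of $h(a)+1$ over the full children $a$ of $b$, or $0$ if there are none. The \emph{level} of $b$ is $(\Delta+1)h(b)$ plus its number of children.

In each step, let $a$ be the full root if there is one, and otherwise a root of minimum level. By Lemma~\ref{lem:path}(a), $G[B_a]$ has a component with at least $D$ vertices. This component covers all but fewer than $D$ vertices in the set of any other root. Grow a connected set $X$ in it, one vertex at a time, until $X$ covers at least $\alpha|B_b|$ vertices of $B_b$ for some root $b\ne a$. For every other root $c\ne a$, the set $X$ covers at most $\alpha|B_c|+D\le2\alpha|B_c|$ vertices of $B_c$. Make $a$ a child of $b$. Replace $B_a$ by $X$, replace $B_b$ by $B_b\cap N(X)$, and replace the set $B_c$ of each remaining root by $B_c\sm N(X)$.

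Conditions 1--3 are preserved. There is never more than one full root, and $b$ was not full, so no node gets too many children. Moreover, the new level of $b$ exceeds the old levels of both $a$ and $b$. If $a$ is full, this holds because now $h(b)>h(a)$; otherwise it holds by the choice of $a$. Hence the sum of $2^{\mathrm{level}}$ over the roots never decreases. The final root therefore has level at least $\log\ell=(\Delta+1)(k+1)$. It follows that there are full nodes $a_1,\dots,a_k$, each after the first being a child of the preceding one.

Choose $v_1\in B_{a_1}$, and then successively choose $v_{i+1}\in B_{a_{i+1}}$ adjacent to $v_i$. These vertices induce a path. Use an initial segment $P$ of it as the spine. Each $a_i$ has at least $\Delta-1$ children outside $\{a_1,\dots,a_k\}$, so we can assign a different such child to each leg of $T$. This gives connected, pairwise anti-adjacent sets $X_1,\dots,X_m$, disjoint from $P$, with $m<k$ and $|N(X_i)|\ge D/\alpha$. The only vertex of $P$ with a neighbour in $X_i$ is the vertex $u_i$ at which the $i$th leg should be attached.

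Put $S_0=N[V(P)]$, so that $|S_0|\le2kD$. For $i=1,\dots,m$, grow a connected set $X_i'\se X_i$ from a neighbour of $u_i$ until
\[
C_i=N[X_i']\sm S_{i-1}
\]
has at least $5kD$ vertices, and put $S_i=S_{i-1}\cup C_i$. Each $C_i$ has at most $(5k+2)D$ vertices. Consequently $|S_{i-1}|+5kD\le9k^2D\le D/\alpha$, which shows that the growth can always be completed. Note that $C_j$ is disjoint from $N[X_i']$ whenever $j>i$.

We build the legs in the order $m,m-1,\dots,1$, with the $i$th leg inside $X_i'\cup C_i$. When we reach $i$, let $L$ be the set of vertices of the legs already built. It is disjoint from and anti-adjacent to $X_i'$. The set
\[
\{u_i\}\cup X_i'\cup(C_i\sm N[L])
\]
is connected and has at least $5kD-2kD\ge(2k+3)D$ vertices. By Lemma~\ref{lem:path}(b), it contains an induced path of the required length starting at $u_i$. The other vertices of this path lie outside $N[L]$ and $P$, and have no neighbour on $P$ except possibly $u_i$. They form the $i$th leg. We obtain an induced copy of $T$, a contradiction.
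\end{proof}

\section{Conclusions}\label{sec:conc}

The upper bound in Theorem~\ref{thm:main} comes from a graph with about $2^{k/2}$ vertices, but exponential decay persists for arbitrarily large graphs when $\Delta$ is fixed. Let $k$ be large. Obtain $T'$ from $T$ by keeping just one leaf at each vertex that has leaves, and put $k'=|T'|\ge k/\Delta$. Neither $T'$ nor its complement has two vertices with the same neighbourhood. Take the random graph from the proof for $T'$, and replace each vertex by an independent set of size $q$. The resulting graph still excludes $T'$ and its complement, and it has no pure pair of size $2k'q$. Thus its pure pairs have relative size $2^{-\Omega(k/\Delta)}$ for every $q$.

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj} in two ways. First, the exponent contains the factor $\Delta^4$. We have not optimized this power, but the proof loses a small factor for each edge at a vertex, and we do not see how to remove the dependence on $\Delta$ altogether. Second, Lemmas~\ref{lem:B}--\ref{lem:D} all rely on the branch vertices lying on one path. The next case to consider is that of arbitrary trees of maximum degree three.

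There is some evidence for the conjecture beyond caterpillars. The proof of Lemma~\ref{lem:host} uses only that $T$ is a forest. Taking $s=k$, it shows that a large $n$-vertex graph excluding any $k$-vertex forest of maximum degree $\Delta$ and its complement has two sets of size $2^{-O(k)}\eta^{\Delta+1}n$ with density less than $\eta$ in the graph or in its complement. So the conjectured bound holds for all forests of bounded degree if an exponentially small proportion of exceptional pairs is allowed.

Finally, for fixed $\Delta$ the best Erd\H{o}s--Hajnal exponent for a caterpillar and its complement now lies between $\Omega(1/k)$ and $O(\log k/k)$. It would be interesting to close this gap.

\end{document}
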